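\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{fact}{Fact}[section]
\newtheorem{formula}[fact]{Formula}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{corollary}[fact]{Corollary}
\newtheorem{remark}[fact]{Remark}
\newtheorem{definition}[fact]{Definition}
\newtheorem{example}[fact]{Example}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}
\def\bE{{\mathbf E}}
\def\Em{{\mathfrak E}}
\def\T{{\bf T}}
\def\vt{\vartheta}
\def\om{\omega}
\def\eee{{\rm e}}
\def\ww{{\mathbf w}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\LL}[1]{\mathcal{L}_{#1}}

\title{Elliptic classes of Schubert varieties via reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

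\begin{document}

\begin{abstract}
Rim\'anyi and Weber attached an equivariant elliptic class to every Schubert variety in $G/B$, and proved that these classes obey a BGG-type recursion. We give a short proof of their theorem. It replaces the known formulas for the canonical sheaves of Schubert and Bott-Samelson varieties, Kempf's lemma, and the Chevalley formula by a single degree count on $\PP^1$. The elliptic class comes out as a product of rank one factors. The last factor gives the Bott-Samelson recursion, and the first one gives the R-matrix recursion. For $G=\GL_n$ we reduce the elliptic weight function to the same product by cancelling factors. This identifies the two objects without using the R-matrix relation for weight functions, and it proves the term by term agreement conjectured by Rim\'anyi and Weber.
\end{abstract}

\maketitle

\section{Introduction}

A characteristic class of a singular variety is usually computed on a resolution. For the elliptic class it is not enough to know the resolution: one also needs the multiplicities with which a certain divisor pulls back to it. Finding these multiplicities is the main geometric step in the known proofs of the recursion for elliptic classes of Schubert varieties. In this paper we show that this step can be carried out on the projective line.

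\subsection{Background}
Borisov and Libgober \cite{BL1,BL2} defined the elliptic class of a pair $(X,\Delta)$ with Kawamata log-terminal singularities. Rim\'anyi and Weber \cite{RW} applied this construction to a Schubert variety $X_\om\subset G/B$, with a boundary divisor depending on a weight $\lambda$. The resulting class is determined by its \emph{local classes} $E_\sigma(X_\om,\lambda)$, that is, by its restrictions to the torus fixed points $x_\sigma$, $\sigma\in W$, divided by the Euler classes. We recall the definitions, including that of the function $\delta$ used below, in Section~\ref{sec:def}.

As functions of $\lambda$ the local classes will belong to the ring
\[
\FF=\CC(\T\times\T^*\times\CC^*)[[q]].
\]
The coefficients of these series are rational functions in the characters $\eee^\chi$ of the maximal torus $\T$, in a variable $h$, and in the functions $h^{\eta}:\lambda\mapsto h^{\langle\lambda,\eta\rangle}$, where $\eta$ is a cocharacter. The Weyl group has two commuting actions on $\FF$. The action $\sigma^z$ sends $\eee^\chi$ to $\eee^{\sigma\chi}$, the action $\sigma^\mu$ sends $h^\eta$ to $h^{\sigma\eta}$, and each of them fixes the remaining variables.

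\subsection{Recursions}
Put $\kappa(\nu)=\delta(h,\nu)\,\delta(h,\nu^{-1})$. Our goal is the following statement. Its first case is the Main Theorem of \cite[\S4.4]{RW}, and the two cases together are equivalent to \cite[Theorem 1.3]{RW}, see Section~\ref{sec:global}.

\begin{theorem}[Bott-Samelson recursion]\label{th:BS}
The class $E_\sigma(X_\om,\lambda)$ is defined for every strictly dominant rational weight $\lambda$, and as a function of $\lambda$ it is given by a unique element $E_\sigma(X_\om)\in\FF$. We have $E_{\id}(X_{\id})=1$ and $E_\sigma(X_{\id})=0$ for $\sigma\neq\id$. For a simple root $\alpha$ and $\nu=h^{\alpha^\vee}$,
\begin{multline*}
\delta(\eee^{-\sigma\alpha},\nu)\cdot s_\alpha^\mu E_\sigma(X_\om)
+\delta(\eee^{-\sigma\alpha},h)\cdot s_\alpha^\mu E_{\sigma s_\alpha}(X_\om)\\
=\begin{cases}
E_\sigma(X_{\om s_\alpha})&\text{if }\ell(\om s_\alpha)>\ell(\om),\\
\kappa(\nu)\,E_\sigma(X_{\om s_\alpha})&\text{if }\ell(\om s_\alpha)<\ell(\om).
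\end{cases}
\end{multline*}
\end{theorem}

The same proof gives the second recursion, \cite[Theorem 1.4]{RW}.

\begin{theorem}[R-matrix recursion]\label{th:R}
For a simple root $\alpha$ and $\nu=h^{\om^{-1}\alpha^\vee}$,
\begin{multline*}
\delta(\eee^{-\alpha},\nu)\cdot E_\sigma(X_\om)
+\delta(\eee^{\alpha},h)\cdot s_\alpha^z E_{s_\alpha\sigma}(X_\om)\\
=\begin{cases}
E_\sigma(X_{s_\alpha\om})&\text{if }\ell(s_\alpha\om)>\ell(\om),\\
\kappa(\nu)\,E_\sigma(X_{s_\alpha\om})&\text{if }\ell(s_\alpha\om)<\ell(\om).
\end{cases}
\end{multline*}
\end{theorem}

Both recursions are read off from one formula in the twisted group ring $\FF\rtimes W$, whose multiplication is $(a\,\sigma)(a'\sigma')=a\,\sigma^z(a')\,\sigma\sigma'$. Set
\[
\bE(X_\om)=\sum_{\sigma\in W}E_\sigma(X_\om)\,\sigma,
\qquad
R_\alpha(\nu)=\delta(\eee^{-\alpha},\nu)+\delta(\eee^{\alpha},h)\,s_\alpha ,
\]
and abbreviate $R_{\alpha_k}$ to $R_k$.

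\begin{formula}\label{for:product}
Let $\om=s_{k_1}\cdots s_{k_\ell}$ be a reduced word, and let $\beta_j=s_{k_\ell}\cdots s_{k_{j+1}}\alpha_{k_j}$. Then
\[
\bE(X_\om)=R_{k_1}\big(h^{\beta_1^\vee}\big)\,R_{k_2}\big(h^{\beta_2^\vee}\big)\cdots R_{k_\ell}\big(h^{\beta_\ell^\vee}\big).
\]
\end{formula}

\subsection{The last letter vs the first letter}
The proof in \cite{RW} treats the Bott-Samelson variety as a $\PP^1$-bundle, by forgetting the last letter of the word. The divisor on it is assembled from two parts. The canonical part comes from the formulas for the canonical sheaf of a Schubert variety \cite{Ram2,GrKu} and of a Bott-Samelson variety \cite{Ram1,BrKu}. The part depending on $\lambda$ comes from extremal weight vectors and from Kempf's lemma \cite{Kem}, which gives the Chevalley formula on the resolution. A further induction is needed there for Theorem~\ref{th:R}. Kumar, Rim\'anyi and Weber \cite{KRW} extend the theory to $G/P$. They find the divisor from the same ingredients, write down the sum over subwords which is the expansion of Formula~\ref{for:product}, and derive the R-matrix recursion from that sum.

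We use none of these results on divisors. We fiber the Bott-Samelson variety \emph{over} $\PP^1$, using the first letter, and we keep the two parts of the divisor together. The statement to be proved is then that one line bundle is trivial, with $B$ acting by a prescribed character (Lemma~\ref{lem:key}). If this holds on the fiber, then the bundle comes from the base, where its degree is
\[
-2+(1-m)+(m+1)=0
\]
for an integer $m$. What we need to know about the singular variety follows by push-forward. The weight $\lambda$ stays fixed throughout the geometric argument. The recursion in the last letter, in which $\lambda$ is reflected, is then the associativity of $\FF\rtimes W$.

The facts we quote are also used in the earlier proofs. Three of them belong to the definition of the local classes: the normality of Schubert varieties, the theorem of Borisov and Libgober, and the localization formula. The fourth is that the Bott-Samelson variety is a log-resolution. The length-decreasing cases need one classical theta function identity as well.

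The tools have well known sources. The shift of $\lambda$ by $\rho$ and the reduction to rank one imitate the factorization of intertwining integrals due to Gindikin-Karpelevich and Schiffmann \cite{GiKa,Sch}. The use of the twisted group ring goes back to Kostant and Kumar \cite{KoKu}. Its elliptic version is developed in \cite{LZZ,LXZ}, where products as in Formula~\ref{for:product} are used to \emph{define} elliptic classes algebraically. Recursions in the first letter for related classes are studied in \cite{MNS,KoWe,We}.

\subsection{Relation to weight functions}
For $G=\GL_n$ let $\ww_{\om,\sigma}$ be the restriction to $x_\sigma$ of the elliptic weight function of \cite{RTV}, and let $e_\sigma=\prod_{i<j}\vt(z_{\sigma(j)}/z_{\sigma(i)})$ be the elliptic Euler class at $x_\sigma$.

\begin{theorem}\label{th:weight}
We have $\ww_{\om,\sigma}/e_\sigma=E_\sigma(X_\om)$. More precisely, the nonzero summands of $\ww_{\om,\sigma}/e_\sigma$ are equal, one by one, to the summands obtained by expanding Formula~\ref{for:product} for the lexicographically smallest reduced word of $\om$.
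\end{theorem}

The first assertion is \cite[Theorem 7.1]{RW}, where it is deduced from the R-matrix relation proved in \cite{RTV}. The second is conjectured in \cite[\S9]{RW}, and we do not know of an earlier proof. We obtain both in Section~\ref{sec:weight} by cancelling equal factors. That section is not needed for the recursions.

\subsection{Conventions}
Let $G\supset B\supset\T$ be a connected complex reductive group, a Borel subgroup and a maximal torus. Positive roots are those occurring in $B$. The simple roots are $\alpha_k$, with reflections $s_k$. We fix an integral weight $\rho$ such that $\langle\rho,\alpha_k^\vee\rangle=1$ for all $k$. It exists after replacing $G$ by a finite cover, which does not change $G/B$.

We write $\CC_\chi$ for the trivial line bundle on which $B$ acts with weight $\chi$. The bundle $\LL{\chi}=G\times_B\CC_{-\chi}$ has weight $-\sigma\chi$ at $x_\sigma=\sigma B$. For a simple root $\alpha$ let $P_\alpha$ be the minimal parabolic subgroup. The line $P_\alpha/B\simeq\PP^1$ has tangent weights $-\alpha$ at $x_{\id}$ and $\alpha$ at $x_{s_\alpha}$, and the degree of $\LL{\chi}$ on it is $\langle\chi,\alpha^\vee\rangle$.

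\section{The elliptic class of a Schubert variety}\label{sec:def}

This section contains only definitions. They are those of \cite[\S2, \S3.4]{RW}.

\subsection{Theta functions}
Let
\[
\vt(x)=(x^{1/2}-x^{-1/2})\prod_{n\geq1}(1-q^nx)(1-q^n/x),
\qquad
\delta(x,y)=\frac{\vt'(1)\,\vt(xy)}{\vt(x)\,\vt(y)}.
\]
The function $\delta$ is symmetric and $\delta(1/x,1/y)=-\delta(x,y)$. It is a power series in $q$ with coefficients in $\CC(x,y)$ and with a nonzero constant term.

\subsection{The Borisov-Libgober class and its local form}
Let $Z$ be a smooth projective $\T$-variety with finitely many fixed points, and let $D$ be an invariant $\QQ$-divisor with simple normal crossings and coefficients smaller than $1$. Let $t_1,\dots,t_d$ be the tangent characters at $x\in Z^\T$. Each component of $D$ through $x$ accounts for one of them, its normal character $t_i$, and we let $a_i$ be the coefficient of that component. For the remaining characters put $a_i=0$. The restriction to $x$ of the elliptic class of $(Z,D)$, divided by the Euler class of $T_xZ$, is
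\begin{equation}\label{eq:smooth}
\EE_x(Z,D)=\prod_{i=1}^d\delta(t_i,h^{1-a_i}).
\end{equation}

Let $X\subset G/B$ be a normal invariant subvariety with an invariant $\QQ$-divisor $\Delta$, such that $K_X+\Delta$ is $\QQ$-Cartier. Suppose that $f:Z\to X$ is an equivariant log-resolution with
\[
K_Z+D=f^*(K_X+\Delta),
\]
where $(Z,D)$ is as above and the canonical divisors are chosen so that $f_*K_Z=K_X$. The elliptic class of $(X,\Delta)$ is the push-forward to $G/B$ of the class of $(Z,D)$. By the theorem of Borisov and Libgober it is the same for all such resolutions (\cite{BL1,BL2}, and \cite{Wae} in the equivariant case). By the localization formula \cite[Theorem 5.11.7]{ChGi} its restriction to $x_\sigma$, divided by the Euler class of $T_{x_\sigma}(G/B)$, equals
\begin{equation}\label{eq:loc}
\EE_\sigma(X,\Delta)=\sum_{x\in Z^\T,\ f(x)=x_\sigma}\EE_x(Z,D).
\end{equation}

\subsection{The twisted boundary}
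The Schubert variety $X_\om$ is the closure of the cell $X_\om^\circ=Bx_\om$. It is normal \cite[Theorem 3.2.2]{BrKu}. Let $\partial X_\om$ be the sum of its prime divisors lying outside the cell.

The cell is an affine space. Hence for an integral weight $\lambda$ the bundle $\LL{\lambda}$ has a nowhere vanishing section $\xi_\lambda$ over $X^\circ_\om$, unique up to a scalar. (By uniqueness, for strictly dominant $\lambda$ it is the section used in \cite{RW}.) Regarded as a rational section over $X_\om$ it defines a Cartier divisor $\dv\xi_\lambda$. This divisor is additive in $\lambda$, so it makes sense for rational $\lambda$ too.

\begin{definition}\rm
Put $\Delta_\lambda=\partial X_\om-\dv\xi_\lambda$ and $E_\sigma(X_\om,\lambda)=\EE_\sigma(X_\om,\Delta_\lambda)$.
\end{definition}

We have not yet shown that the pair $(X_\om,\Delta_\lambda)$ satisfies the conditions required in \eqref{eq:loc}. This is done in the next section.

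\section{The Bott-Samelson variety fibered over the projective line}\label{sec:geom}

Here we write down a divisor on the Bott-Samelson resolution, check that it is the one needed in \eqref{eq:loc}, and deduce Formula~\ref{for:product}.

\subsection{The resolution and its divisor}
To a reduced word of $\om$ we attach a $B$-variety $Z$, an equivariant map $f:Z\to G/B$, and invariant divisors $D_\lambda$. For the empty word $Z$ is the point $x_{\id}$ and $D_\lambda=0$. Otherwise write $\om=s_\alpha v$, where $s_\alpha$ is the first letter, and let $Z'$, $f'$, $D'_\lambda$ be attached to the remaining word of $v$. Put
\[
Z=P_\alpha\times_BZ',\qquad f[p,y]=p\,f'(y).
\]
The map $\pi:Z\to P_\alpha/B=\PP^1$, $\pi[p,y]=pB$, is a locally trivial fibration. We identify its fiber $F=\pi^{-1}(x_{\id})$ with $Z'$, and we define
\begin{equation}\label{eq:D}
D_\lambda=(1-m)F+P_\alpha\times_BD'_\lambda,\qquad m=\langle v\lambda,\alpha^\vee\rangle .
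\end{equation}

This $Z$ is the usual Bott-Samelson variety and $D_0$ is its reduced boundary. Thus $Z$ is smooth and projective, $D_0$ has simple normal crossings, $f(Z)=X_\om$, and $f^{-1}(X^\circ_\om)=Z\setminus D_0$ is mapped isomorphically onto $X_\om^\circ$; see \cite{Dem} or \cite[\S2.2]{BrKu}.

The divisor $D_\lambda$ is supported on $D_0$ and is an affine function of $\lambda$. Since the word is reduced, the root $v^{-1}\alpha$ is positive. So for strictly dominant $\lambda$ we have $m>0$, and by induction all the coefficients of $D_\lambda$ are smaller than $1$.

\subsection{The degree count}
Below $\Omega$ denotes the canonical line bundle. It carries the natural group action, and so does the bundle $\OO(D)$ of an invariant divisor.

\begin{lemma}\label{lem:key}
For every integral weight $\lambda$ there is a $B$-equivariant isomorphism
\[
\Omega_Z(D_\lambda)\otimes f^*\LL{\lambda+\rho}\simeq\CC_{-\om\lambda-\rho}.
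\]
\end{lemma}

\begin{proof}
For the empty word this is the definition of $\LL{\lambda+\rho}$. Assume the statement for $Z'$. A $P_\alpha$-equivariant bundle $M$ on $Z$ is determined by the $B$-equivariant bundle $M_{|F}$, namely $M\simeq P_\alpha\times_BM_{|F}$. Therefore
\[
\Omega_{Z/\PP^1}(P_\alpha\times_BD'_\lambda)\otimes f^*\LL{\lambda+\rho}\simeq\pi^*\LL{v\lambda+\rho},
\]
because both sides restrict to $\CC_{-v\lambda-\rho}$ on $F$. By \eqref{eq:D} the bundle in the lemma is then the pull-back of
\[
\Omega_{\PP^1}\big((1-m)x_{\id}\big)\otimes\LL{v\lambda+\rho}.
\]
This bundle has degree $-2+(1-m)+(m+1)=0$. So it is trivial, and $B$ acts on its one-dimensional space of sections by a character. The weight of that character can be read off at $x_{s_\alpha}$, where it is $-\alpha-s_\alpha(v\lambda+\rho)=-\om\lambda-\rho$.
\end{proof}

\begin{corollary}\label{cor:crepant}
For every rational weight $\lambda$ the divisor $K_{X_\om}+\Delta_\lambda$ is $\QQ$-Cartier, and $K_Z+D_\lambda=f^*(K_{X_\om}+\Delta_\lambda)$.
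\end{corollary}

\begin{proof}
Both $D_\lambda$ and $\Delta_\lambda$ are affine in $\lambda$, so we may assume that $\lambda$ is integral. We forget the group action. Comparing the lemma for $\lambda$ and for $0$ we get $f^*\LL{\lambda}\simeq\OO(D_0-D_\lambda)$. The rational section $1$ of the right hand side has no zeros or poles on the cell, so it corresponds to a scalar multiple of $f^*\xi_\lambda$. Thus $D_\lambda=D_0-f^*\dv\xi_\lambda$. Since $f_*D_0=\partial X_\om$, we obtain $f_*D_\lambda=\Delta_\lambda$.

By the lemma $K_Z+D_\lambda$ is linearly equivalent to the pull-back of a Cartier divisor on $X_\om$. Principal divisors are pull-backs too, since $f$ is birational. Hence $K_Z+D_\lambda=f^*A$ for a Cartier divisor $A$. Applying $f_*$ we find $A=K_{X_\om}+\Delta_\lambda$.
\end{proof}

\subsection{Proof of Formula \ref{for:product}}\label{sec:proof}
Let $\lambda$ be rational and strictly dominant. The fixed points of $Z$ lie in the fibers of $\pi$ over $x_{\id}$ and $x_{s_\alpha}$. So they are the points $[1,y]$ and $[\tilde s_\alpha,y]$, where $y\in(Z')^\T$ and $\tilde s_\alpha\in P_\alpha$ represents $s_\alpha$. By induction they are finite in number. By Corollary~\ref{cor:crepant} the class $E_\sigma(X_\om,\lambda)$ is defined, and it is given by \eqref{eq:loc} with $D=D_\lambda$.

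Suppose $f'(y)=x_\sigma$. The point $[1,y]$ is mapped to $x_\sigma$. Along the fiber $F$ we see the characters and coefficients of $(Z',D'_\lambda)$ at $y$. The normal direction has character $\eee^{-\alpha}$ and coefficient $1-m$. The point $[\tilde s_\alpha,y]$ is mapped to $x_{s_\alpha\sigma}$. Along the fiber $\tilde s_\alpha F$ we see the same coefficients, with the characters moved by $s_\alpha$. The normal direction has character $\eee^\alpha$ and coefficient $0$. By \eqref{eq:smooth},
\begin{align*}
\EE_{[1,y]}(Z,D_\lambda)&=\delta(\eee^{-\alpha},h^m)\cdot\EE_y(Z',D'_\lambda),\\
\EE_{[\tilde s_\alpha,y]}(Z,D_\lambda)&=\delta(\eee^{\alpha},h)\cdot s_\alpha^z\,\EE_y(Z',D'_\lambda).
\end{align*}
Summing over $y$ we obtain
\begin{equation}\label{eq:left}
\bE(X_{s_\alpha v})=R_\alpha\big(h^{v^{-1}\alpha^\vee}\big)\cdot\bE(X_v),
\end{equation}
with both sides evaluated at $\lambda$. As $X_{\id}$ is the point $x_{\id}$, we have $\bE(X_{\id})=1$. Iterating \eqref{eq:left} gives Formula~\ref{for:product}, evaluated at $\lambda$.

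In particular the function $\lambda\mapsto E_\sigma(X_\om,\lambda)$ is given by an element of $\FF$. This element is unique. Indeed, a nonzero Laurent polynomial stays nonzero under the substitution $h^\eta\mapsto h^{\langle\lambda,\eta\rangle}$ whenever $\lambda$ avoids finitely many affine hyperplanes. So Formula~\ref{for:product} and \eqref{eq:left} hold in $\FF\rtimes W$. \qed

\begin{example}\rm
Let $G=\GL_3$, with $\eee^{\alpha_k}=z_k/z_{k+1}$ and $\mu_i=h^{-\lambda_i}$. For the word $s_1s_2s_1$ we get
\[
\bE(X_{321})=R_1\big(\tfrac{\mu_3}{\mu_2}\big)\,R_2\big(\tfrac{\mu_3}{\mu_1}\big)\,R_1\big(\tfrac{\mu_2}{\mu_1}\big).
\]
The coefficient of the identity is
\[
\delta\big(\tfrac{z_2}{z_1},\tfrac{\mu_3}{\mu_2}\big)
\delta\big(\tfrac{z_3}{z_2},\tfrac{\mu_3}{\mu_1}\big)
\delta\big(\tfrac{z_2}{z_1},\tfrac{\mu_2}{\mu_1}\big)
+\delta\big(\tfrac{z_1}{z_2},h\big)
\delta\big(\tfrac{z_3}{z_1},\tfrac{\mu_3}{\mu_1}\big)
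\delta\big(\tfrac{z_2}{z_1},h\big),
\]
in agreement with \cite[\S9]{RW}.
\end{example}

\section{Two recursions from one product}\label{sec:rec}

We now complete the proofs of Theorems \ref{th:BS} and \ref{th:R}. No more geometry is involved.

\subsection{Increasing the length}
Suppose $\ell(\om s_\alpha)>\ell(\om)$. Appending $s_\alpha$ to a reduced word of $\om$ replaces the roots $\beta_1,\dots,\beta_\ell$ by $s_\alpha\beta_1,\dots,s_\alpha\beta_\ell,\alpha$. The map $s_\alpha^\mu$, applied to the coefficients, is an automorphism of $\FF\rtimes W$. Hence Formula~\ref{for:product} gives
\begin{equation}\label{eq:right}
\bE(X_{\om s_\alpha})=\big(s_\alpha^\mu\bE(X_\om)\big)\cdot R_\alpha\big(h^{\alpha^\vee}\big).
\end{equation}
Take the coefficient of $\sigma$, noting that $(\sigma s_\alpha)^z\eee^{\alpha}=\eee^{-\sigma\alpha}$. The result is the first case of Theorem~\ref{th:BS}, so the Main Theorem of \cite{RW} is proved. The coefficient of $\sigma$ in \eqref{eq:left} is the first case of Theorem~\ref{th:R}.

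\subsection{Decreasing the length}
Let $\wp(x)$ be the Weierstrass function of the curve $\CC^*/q^{\mathbb Z}$, evaluated at $\log x$. We have the classical formula
\[
\delta(x,y)\,\delta(x,1/y)=\wp(x)-\wp(y).
\]
(Both sides are even elliptic functions of $\log x$, their only pole has principal part $(\log x)^{-2}$, and they vanish at $x=y$.) Put $x=\eee^{-\alpha}$. In the product $R_\alpha(\nu^{-1})R_\alpha(\nu)$ the coefficient of $s_\alpha$ is
\[
\delta(1/x,h)\big(\delta(x,1/\nu)+\delta(1/x,\nu)\big)=0,
\]
and the coefficient of the identity is
\[
\delta(x,1/\nu)\delta(x,\nu)+\delta(h,1/x)\delta(h,x)=\wp(h)-\wp(\nu)=\kappa(\nu).
\]
Thus
\[
R_\alpha(\nu^{-1})\,R_\alpha(\nu)=\kappa(\nu)=\kappa(\nu^{-1}).
\]
This element is central, since it does not involve the characters $\eee^\chi$.

If $\ell(\om s_\alpha)<\ell(\om)$ and $\nu=h^{\alpha^\vee}$, then \eqref{eq:right} for $\om s_\alpha$ gives
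$s_\alpha^\mu\bE(X_\om)=\bE(X_{\om s_\alpha})R_\alpha(\nu^{-1})$. Multiplying by $R_\alpha(\nu)$ on the right we obtain the second case of Theorem~\ref{th:BS}.

If $\ell(s_\alpha\om)<\ell(\om)$ and $\nu=h^{\om^{-1}\alpha^\vee}$, then \eqref{eq:left} gives
$\bE(X_\om)=R_\alpha(\nu^{-1})\bE(X_{s_\alpha\om})$. Multiplying by $R_\alpha(\nu)$ on the left we obtain the second case of Theorem~\ref{th:R}. \qed

\subsection{The rescaled classes}\label{sec:global}
It remains to translate the result into the form of \cite[Theorems 1.3 and 1.4]{RW}.\footnote{Where the introduction of the arXiv version of \cite{RW} differs from its Section 11 in a sign or an index, we follow Section 11.} Put
\[
e_\sigma=\prod_{\beta>0}\vt(\eee^{-\sigma\beta}),\qquad
N_\om=\prod_{\beta>0,\ \om\beta<0}\delta(h^{-\beta^\vee},h),
\]
and let $\Em(X_\om)$ be the class whose restriction to $x_\sigma$ is $e_\sigma E_\sigma(X_\om)/N_\om$.

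The roots occurring in $N_\om$ are $\beta_1,\dots,\beta_\ell$. So $N_\om$ is the product in Formula~\ref{for:product} with each $R_k(\nu)$ replaced by $\delta(\nu^{-1},h)$. Since $\delta(\nu,h)\delta(\nu^{-1},h)=\kappa(\nu)$, the arguments above apply to $N_\om$ as well, and $\kappa$ cancels in the quotient $\bE(X_\om)/N_\om$. Moreover $e_{\sigma s_\alpha}=-e_\sigma$ and $s_\alpha^ze_{s_\alpha\sigma}=e_\sigma$. Hence for all $\om$ and all simple roots $\alpha$
\begin{align*}
\Em(X_{\om s_\alpha})&=
\frac{\delta(\LL{\alpha},h^{\alpha^\vee})\cdot s_\alpha^\mu\Em(X_\om)-\delta(\LL{\alpha},h)\cdot s_\alpha^\gamma s_\alpha^\mu\Em(X_\om)}{\delta(h^{-\alpha^\vee},h)},\\
\Em(X_{s_\alpha\om})&=
\frac{\delta(\eee^{-\alpha},h^{\om^{-1}\alpha^\vee})\cdot\Em(X_\om)+\delta(\eee^{\alpha},h)\cdot s_\alpha^z\Em(X_\om)}{\delta(h^{-\om^{-1}\alpha^\vee},h)}.
\end{align*}
Here, for a class $c$ with restrictions $c_\sigma$, we write $(s_\alpha^\gamma c)_\sigma=c_{\sigma s_\alpha}$ and $(s_\alpha^zc)_\sigma=s_\alpha^z(c_{s_\alpha\sigma})$.

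\section{Weight functions, term by term}\label{sec:weight}

In this section $G=\GL_n$, $\eee^{\alpha_k}=z_k/z_{k+1}$ and $\mu_i=h^{-\lambda_i}$. The weight function is built of $n-1$ layers. We show that each layer is a product of consecutive factors $R_a$, and then we multiply the layers.

\subsection{The definition}
Fix $\om\in S_n$. Let $\om_k\in S_k$ be the permutation whose values are in the same relative order as $\om(1),\dots,\om(k)$. For $1\leq k<n$ put $p=p_k=\om_{k+1}(k+1)$, and for $1\le a\le k$ put
\[
(i_a,\nu_a)=\begin{cases}
\big(a,\ h\,\mu_{k+1}/\mu_{\om_k^{-1}(a)}\big)&\text{if }a<p,\\
\big(a+1,\ \mu_{k+1}/\mu_{\om_k^{-1}(a)}\big)&\text{if }a\geq p.
\end{cases}
\]
The function $g(x,\nu)=\vt(x)\delta(x,\nu)$ is regular at $x=1$, with $g(1,\nu)=\vt'(1)$. For $t=(t_1,\dots,t_k)$ and $y=(y_1,\dots,y_{k+1})$ define
\[
U_k(t;y)=\prod_{a=1}^k
\frac{\prod_{c<i_a}g(y_c/t_a,h)\cdot g(y_{i_a}/t_a,\nu_a)\cdot\prod_{c>i_a}\vt(y_c/t_a)}
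{\prod_{b<a}g(t_b/t_a,h)\cdot\vt'(1)\cdot\prod_{b>a}\vt(t_b/t_a)} .
\]
The weight function is
\[
\ww_\om=\Sym_{t^{(1)}}\cdots\Sym_{t^{(n-1)}}\prod_{k=1}^{n-1}U_k\big(t^{(k)};t^{(k+1)}\big),\qquad t^{(n)}=(z_1,\dots,z_n),
\]
where $\Sym_{t^{(k)}}$ is the sum over all permutations of $t^{(k)}_1,\dots,t^{(k)}_k$. Its restriction $\ww_{\om,\sigma}$ is obtained by substituting $t^{(k)}_a=z_{\sigma(a)}$ for $k<n$.

\begin{remark}\rm
This is \cite[Definition 6.1]{RW} with the factors regrouped. Our numerators are the factors $\psi$ of that definition. The prefactor and the common denominator appearing there contribute $\prod_{a,b}g(t_b/t_a,h)^{-1}$ to each layer. Together with the factors $\delta(t_b/t_a,h)$, $a<b$, they give our denominators. The modified weight function $\widehat{\ww}_\om$ of \cite{RW} has the same restrictions as $\ww_\om$.
\end{remark}

\subsection{One layer}
Define
\[
A_k=\sum_{u\in S_{k+1}}
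\frac{U_k(z_{u(1)},\dots,z_{u(k)};\,z_1,\dots,z_{k+1})}{\prod_{a=1}^k\vt(z_{u(k+1)}/z_{u(a)})}\;u .
\]

\begin{lemma}\label{lem:layer}
We have $A_k=R_p(\nu_p)R_{p+1}(\nu_{p+1})\cdots R_k(\nu_k)$. The nonzero summands of $A_k$ are exactly the $2^{k+1-p}$ terms in the expansion of this product.
\end{lemma}

\begin{proof}
The coefficient of $u$ is $Q_1\cdots Q_k$, where
\[
Q_a=\frac{\prod_{c<i_a}g(z_c/z_{u(a)},h)}{\prod_{b<a}g(z_{u(b)}/z_{u(a)},h)}
\cdot\frac{g(z_{i_a}/z_{u(a)},\nu_a)}{\vt'(1)}
\cdot\frac{\prod_{c>i_a}\vt(z_c/z_{u(a)})}{\prod_{b>a}\vt(z_{u(b)}/z_{u(a)})}
\]
and $b,c$ range over $\{1,\dots,k+1\}$. The denominators are nonzero, and $\vt(1)=0$. So the coefficient vanishes unless $u(a)\leq i_a$ for all $a\le k$, which we now assume. For $a<p$ this forces $u(a)=a$, and then $Q_a=1$.

For $p\leq a\leq k+1$ the values $u(1),\dots,u(a-1)$ lie in $\{1,\dots,a\}$. Let $r_a$ be the element of this set which they miss. For $p\le a\le k$ one of the numbers $r_a$ and $a+1$ is $u(a)$, and the other is $r_{a+1}$. Put $\epsilon_a=0$ if $u(a)=r_a$, and $\epsilon_a=1$ if $u(a)=a+1$. Every sequence $(\epsilon_p,\dots,\epsilon_k)$ occurs for exactly one $u$. By induction on $a$, the permutation $v_a=s_p^{\epsilon_p}\cdots s_{a-1}^{\epsilon_{a-1}}$ has the list of values
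\[
u(1),\dots,u(a-1),\ r_a,\ a+1,\dots,k+1 .
\]
In particular $u=s_p^{\epsilon_p}\cdots s_k^{\epsilon_k}$.

Let $p\le a\le k$. In the first fraction of $Q_a$ only the factor with $c=r_a$ survives. In the last fraction only the factor with $u(b)=r_{a+1}$ survives. Therefore
\[
Q_a=\frac{g(z_{r_a}/z_{u(a)},h)\;g(z_{a+1}/z_{u(a)},\nu_a)}{\vt'(1)\;\vt(z_{r_{a+1}}/z_{u(a)})}
=\begin{cases}
\delta(z_{a+1}/z_{r_a},\nu_a)&\text{if }\epsilon_a=0,\\
\delta(z_{r_a}/z_{a+1},h)&\text{if }\epsilon_a=1.
\end{cases}
\]
This is $v_a^z$ applied to the coefficient of $s_a^{\epsilon_a}$ in $R_a(\nu_a)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{th:weight}}
A summand of $\ww_{\om,\sigma}$ corresponds to choosing, for every $k<n$, an ordering $t^{(k)}$ of $\{z_{\sigma(1)},\dots,z_{\sigma(k)}\}$. Define $u_k\in S_{k+1}$ by $t^{(k)}_a=t^{(k+1)}_{u_k(a)}$ for $a\leq k$. Then
\[
t^{(k+1)}_c=z_{u_{n-1}\cdots u_{k+1}(c)},\qquad t^{(k+1)}_{u_k(k+1)}=z_{\sigma(k+1)}.
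\]
Since $u_1,\dots,u_{k-1}$ fix $k+1$, the summands correspond bijectively to the factorizations $\sigma=u_{n-1}\cdots u_1$ with $u_k\in S_{k+1}$. Moreover
$e_\sigma=\prod_k\prod_{a\le k}\vt(z_{\sigma(k+1)}/t^{(k)}_a)$. By the multiplication rule of the twisted group ring we get, summand by summand,
\begin{equation}\label{eq:layers}
\sum_{\sigma\in S_n}\frac{\ww_{\om,\sigma}}{e_\sigma}\,\sigma=A_{n-1}\cdots A_2A_1 .
\end{equation}

Let $c_k=s_{p_k}s_{p_k+1}\cdots s_k$, which is empty if $p_k=k+1$. We have $\om_{k+1}=c_k\,\om_k$ and $\ell(\om_{k+1})=\ell(\om_k)+k+1-p_k$. Hence
\[
c(\om)=c_{n-1}\cdots c_2c_1
\]
is a reduced word of $\om$. The letters standing to the right of the letter $s_a$ of $c_k$ multiply to $v=s_{a+1}\cdots s_k\,\om_k$. Here $v^{-1}(a)=\om_k^{-1}(a)$ and $v^{-1}(a+1)=k+1$, so
\[
h^{v^{-1}\alpha_a^\vee}=\mu_{k+1}/\mu_{\om_k^{-1}(a)}=\nu_a .
\]
By Lemma~\ref{lem:layer} the right hand side of \eqref{eq:layers} is, term by term, the product in Formula~\ref{for:product} for the word $c(\om)$. This proves that $\ww_{\om,\sigma}/e_\sigma=E_\sigma(X_\om)$.

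Exchanging two adjacent commuting letters does not change the terms of the expansion, because each of the two reflections fixes the root of the other. It remains to show that such exchanges turn $c(\om)$ into the lexicographically smallest word. For $\om\ne\id$ that word is $s_i$ followed by the smallest word of $s_i\om$, where $i$ is the least index with $\om^{-1}(i)>\om^{-1}(i+1)$. Put $k+1=\om^{-1}(i)$. All the numbers $1,\dots,i+1$ occur among $\om(1),\dots,\om(k+1)$. Hence $p_k=i\le k$, and $p_j\geq i+2$ for $j>k$. So $c_k$ begins with $s_i$, and this letter commutes with all the letters to its left in $c(\om)$. Passing from $\om$ to $s_i\om$ raises $p_k$ by one and preserves the other $p_j$. Therefore moving the letter to the front produces $s_i\,c(s_i\om)$, and we conclude by induction on the length. \qed

\end{document}
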